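\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Act}{Act}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\xint}{\mathrm{int}}
\newcommand{\PolyMnd}{\mathrm{PolyMnd}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
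\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hC}{\widehat{\cC}}
\newcommand{\hE}{\widehat{\cE}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hU}{\widehat{U}}

\title{Algebraic Patterns and Polynomial Monads via Inert Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu and Haugseng compared extendable algebraic patterns with polynomial monads on presheaf $\infty$-categories. Their theorem gives functors in both directions, exhibits saturated patterns and complete monads as localizations, and identifies these two localizations. We give a short proof of the whole theorem. We call a map of algebras inert if its naturality square for the counit is cartesian. One pasting of two squares then gives both the factorization system on free algebras and a criterion for a monad to be polynomial.

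We also show that the pattern originally attached to a polynomial monad can fail to be extendable when the monad is not complete. A descent property of inert maps supplies the missing objects, and with these added the theorem holds for every polynomial monad.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Segal's work on $\Gamma$-spaces \cite{Segal}, homotopy-coherent algebraic structures have often been specified as diagrams of spaces in which every value is a limit of a few basic ones. Commutative monoids, $\infty$-categories and $\infty$-operads all have such descriptions. Chu and Haugseng \cite{CH} isolated the data involved. An \emph{algebraic pattern} is an $\infty$-category $\cO$ with a factorization system of inert and active maps and a class of elementary objects. A \emph{Segal $\cO$-space} is a functor from $\cO$ to the $\infty$-category $\cS$ of spaces whose value at each object is the limit over the inert maps to elementary objects.

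Segal $\cO$-spaces are the algebras for a monad $T_\cO$ on $\Fun(\cO^\el,\cS)$. The pattern is \emph{extendable} if free algebras can be computed by Kan extensions alone, with no further localization. This leads to the following problem.

\begin{question}
Which monads have the form $T_\cO$ with $\cO$ extendable, and to what extent does the monad determine the pattern?
\end{question}

The answer involves \emph{polynomial} monads on $\infty$-categories $\Fun(\cI,\cS)$. These are the accessible monads that preserve weakly contractible limits and have cartesian unit and multiplication. It comes in two parts, stated as Theorems 1.3 and 1.4 of \cite{CH}.\footnote{Numbered references to \cite{CH} are to the arXiv version.}

\begin{theorem}\label{thm:A}\
\begin{enumerate}[(i)]
\item The monad $T_\cO$ of an extendable pattern is polynomial, and $\cO\mapsto T_\cO$ is a functor $\fM$ from extendable patterns to polynomial monads.
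\item There is a functor $\fP\colon T\mapsto\cW(T)$ from polynomial monads to extendable patterns, with a natural equivalence between $T$-algebras and Segal $\cW(T)$-spaces.
\end{enumerate}
\end{theorem}

A pattern is \emph{slim} if each object has an active map to an elementary one. It is \emph{saturated} if it is slim and extendable and its corepresentable functors are Segal. A polynomial monad on $\Fun(\cI,\cS)$ is \emph{complete} if the canonical essentially surjective functor $\cI\to\cW(T)^\el$ is an equivalence.

\begin{theorem}\label{thm:B}\
\begin{enumerate}[(i)]
\item Every $\cW(T)$ is saturated. On slim extendable patterns there is a natural transformation $\sigma\colon\id\to\fP\fM$. It is invertible exactly at the saturated patterns, and exhibits these as a localization.
\item Every $T_\cO$ with $\cO$ extendable is complete. On polynomial monads there is a natural transformation $\tau\colon\id\to\fM\fP$. It is invertible exactly at the complete monads, and exhibits these as a localization.
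\item The functors $\fM$ and $\fP$ restrict to inverse equivalences between saturated patterns and complete polynomial monads.
\end{enumerate}
\end{theorem}

We prove both theorems, using no result of \cite{CH}. Our starting point is to define inert maps between \emph{all} algebras, by requiring the naturality square of the counit to be cartesian. This condition is visibly invariant under equivalences and stable under composition and retracts. The factorization system on free algebras then takes a few lines, and all the functors and transformations in the theorems come from restricting to subcategories.

One construction of \cite{CH} has to be changed. The pattern called $\cW(T)$ in \cite[Definition 11.7]{CH} is not always extendable, contrary to \cite[Corollary 13.9]{CH}; Example~\ref{ex:counter} gives a counterexample on $\cS\times\cS$. Our $\cW(T)$ contains that pattern as a full subcategory and has the same elementary objects, so completeness keeps its original meaning. The two patterns agree whenever the original one is extendable, in particular for complete $T$.

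\subsection{Overview}
We fix definitions in \S\ref{sec:prelim} and study inert maps in \S\ref{sec:inert}. We pass from patterns to monads in \S\ref{sec:patt}, and from monads to patterns in \S\ref{sec:nerve}. In \S\ref{sec:compl} we complete an arbitrary polynomial monad; this section is not needed for Theorem~\ref{thm:B}(iii). The main theorems are deduced in \S\ref{sec:main}, and \S\ref{sec:counter} contains the counterexample.

\subsection{Related Work}
Generic maps are due to Weber \cite{Web04}. The nerve theorem for ordinary categories is due to Leinster and Weber \cite{Web07}, and our proof in \S\ref{sec:nerve} condenses the argument of Berger, Melli\`es and Weber \cite{BMW} and of \cite[\S11]{CH}. The Kan extension formula in \S\ref{sec:patt} and the idempotence argument in \S\ref{sec:main} also come from \cite{CH}.

For the free $\mathbb{E}_\infty$-monoid monad, our inert maps are the \emph{equifibered} maps of Barkan and Steinebrunner \cite[\S2.1]{BS}. They prove that equifibered maps into a free monoid are free, and that equifibered maps form the right class of a factorization system. We carry this idea over to all polynomial monads.

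The main saving over \cite{CH} is that Lemma~\ref{lem:key} and Proposition~\ref{prop:fact} replace its \S12, which constructs a canonical factorization and checks by hand its compatibility with composition, equivalences and retracts. We also need none of the distributivity results of its \S7, and treat morphisms of monads by a single criterion, Proposition~\ref{prop:mor}. Henry and Meadows \cite{HM} prove nerve theorems for more general monads. Kositsyn \cite{Kos} studies completion for a class of theories, using lax functors into correspondences. Haugseng \cite[Theorem 4.3.6]{Hau} takes the factorization system from \cite{CH}. We know of no other proof of the whole of Theorems \ref{thm:A} and \ref{thm:B}, and of no earlier record of the counterexample.

\section{Patterns and Monads}\label{sec:prelim}

In this section we give the definitions and list the general results that we quote. We write $\cP(\cE)$ for presheaves of spaces on a small $\infty$-category $\cE$, identify objects of $\cE$ with representable presheaves, and write $1$ for a terminal object. Subcategories are closed under equivalences.

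\begin{enumerate}[(F1)]
\item A right adjoint $U$ is monadic if and only if it is conservative and $U$-split simplicial objects have colimits that $U$ preserves. Every algebra is then the colimit of a $U$-split simplicial object of free algebras \cite[4.7.3.5, 4.7.3.14]{HA}.
\item (Descent.) In a presheaf $\infty$-category $\cX$, colimits are universal and $Z\mapsto\cX_{/Z}$ takes colimits to limits \cite[6.1.3.9]{HTT}.
\item Let $S$ be a set of maps in a presentable $\infty$-category. The $S$-local objects form a presentable localization. The maps it inverts form the smallest class that contains $S$ and the equivalences and is closed under two-out-of-three and colimits of arrows \cite[5.5.4.15]{HTT}.
\item For such an $S$, the maps right orthogonal to $S$ form the right class of a factorization system \cite[5.5.5.7]{HTT}.
\item Passing to adjoints gives an equivalence $\mathrm{Pr}^R\simeq(\mathrm{Pr}^L)^\op$ \cite[5.5.3.4]{HTT}. It carries the functoriality of $\cP(-)$ by restriction to its functoriality as a free cocompletion \cite{HHLN,Ram}.
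\item A transformation $\alpha\colon\id\to L$ of endofunctors exhibits the image of $L$ as a localization if $\alpha L$ and $L\alpha$ are equivalences \cite[5.2.7.4]{HTT}.
\end{enumerate}

From now on we replace each pattern $\cO$ by $\cG=\cO^\op$, and $\cI$ by $\cE=\cI^\op$. Segal objects then become presheaves, and patterns built from monads become subcategories of algebras.

\begin{definition}
A \emph{pattern} is a small $\infty$-category $\cG$ with a factorization system, in which each map is an \emph{active} map followed by an \emph{inert} map, and with a full subcategory $\cG^\el$ of the subcategory $\cG^\xint$ of inert maps. We denote the inclusions by
\[ \cG^\el\xrightarrow{i}\cG^\xint\xrightarrow{j}\cG, \]
and write $\cG^\el_{/O}$ for the $\infty$-category of inert maps from elementary objects to $O$. A presheaf $Z$ on $\cG$ or $\cG^\xint$ is \emph{Segal} if
\[ Z(O)\to\lim_{E\in\cG^\el_{/O}}Z(E) \]
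is an equivalence for all $O$. A \emph{Segal morphism} is a functor that preserves active maps, inert maps and elementary objects, and along which restriction preserves Segal presheaves. These are the morphisms in our $\infty$-categories of patterns.
\end{definition}

The Segal presheaves on $\cG^\xint$ form the image of the fully faithful functor $i_*$, so we identify $\Seg(\cG^\xint)$ with $\cP(\cG^\el)$. By (F3), $\Seg(\cG)$ is the localization of $\cP(\cG)$ at the maps $\colim_{E\in\cG^\el_{/O}}E\to O$. We write $\Lambda\colon\cG\to\Seg(\cG)$ for the localized Yoneda embedding, so that $\Map(\Lambda O,Z)\simeq Z(O)$.

\begin{definition}
A pattern is \emph{extendable} if $j_!$ preserves Segal presheaves, and \emph{slim} if each object receives an active map from an elementary object. It is \emph{saturated} if it is slim and extendable and its representable presheaves are Segal.
\end{definition}

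We identify a monad $T$ on $\cC=\cP(\cE)$ with its monadic adjunction $F\colon\cC\rightleftarrows\cA:U$. A natural transformation is \emph{cartesian} if its naturality squares are; it suffices to check this for the maps $X\to1$.

\begin{definition}
The monad $T$ is \emph{polynomial} if its unit and multiplication are cartesian and $T_{/1}\colon\cC\to\cC_{/T1}$ has a left adjoint. A morphism $T\to T'$ in $\PolyMnd$ consists of functors $f\colon\cE\to\cE'$ and $\Phi\colon\cA'\to\cA$ and an equivalence $U\Phi\simeq f^*U'$ whose mate $Ff^*\to\Phi F'$ is cartesian.
\end{definition}

This agrees with the definition in the introduction, by the adjoint functor theorem. Indeed, $T_{/1}$ preserves the terminal object, and $\cC_{/T1}\to\cC$ creates colimits and weakly contractible limits; see also \cite[Proposition 2.2.8]{GHK}.

\begin{lemma}\label{lem:monadic}\
\begin{enumerate}[(i)]
\item Let $k\colon\cU\to\cV$ be an essentially surjective functor of small $\infty$-categories, and let $\cC\subseteq\cP(\cU)$ be a full subcategory preserved by $k^*k_!$. Then $k^*\colon(k^*)^{-1}\cC\to\cC$ is monadic, with left adjoint $k_!$.
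\item Let $N\colon\cA\to\cA'$ be a functor over $\cC$ between monadic $\infty$-categories over $\cC$. If the mate $F'\to NF$ is an equivalence, then so is $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the functor $k^*$ is conservative and preserves colimits of presheaves, and $\cC$ contains the colimit of any simplicial object that is split in $\cC$. So (F1) applies.

In (ii), $\Map(A,B)\to\Map(NA,NB)$ is an equivalence for free $A$. Since $N$ preserves the resolutions of (F1), it is fully faithful. The resolution of an object of $\cA'$ therefore lifts to $\cA$, so $N$ is essentially surjective.
\end{proof}

\section{Inert Maps of Algebras}\label{sec:inert}

In this section we fix a monadic adjunction $F\colon\cC=\cP(\cE)\rightleftarrows\cA:U$ with monad $T$. We construct the factorization system on free algebras when $T$ is polynomial, and give criteria for recognizing polynomial monads and their morphisms. Note that $\cA$ has limits, and that the functors $\Map(FE,-)$ with $E\in\cE$ jointly detect them.

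\begin{definition}
A map in $\cA$ is \emph{free} if it has the form $Fg$. A map $B\to A$ is \emph{inert} if the counit square
\[
\begin{tikzcd}
FUB\ar[r]\ar[d]&B\ar[d]\\ FUA\ar[r]&A
\end{tikzcd}
\]
is cartesian. A map is \emph{active} if it is left orthogonal to all inert maps. A map $a\colon FY\to FZ$ is \emph{generic} if
\[ \Map(Z,X)\to\Map_{/F1}(FY,FX),\qquad g\mapsto Fg\circ a, \]
is an equivalence for all $X\in\cC$. Here $FY$ lies over $F1$ through $a$ and the free map $FZ\to F1$.
\end{definition}

Active maps and inert maps both contain the equivalences and are closed under composition and retracts. If $q$ and $qp$ are inert then so is $p$; we call this \emph{cancellation}. It shows that the slice $\cA^\xint_{/A}$ of the subcategory of inert maps is full in $\cA_{/A}$. The multiplication of $T$ is cartesian exactly when all free maps are inert.

By adjunction, $a$ is generic exactly when $Y\to TZ$ exhibits $Z$ as the value at $Y\to T1$ of a partial left adjoint to $T_{/1}$. Hence $T_{/1}$ has a left adjoint if and only if each map $FY\to F1$ is a generic map followed by a free map. It suffices to check this for $Y\in\cE$, as the domain of a partial left adjoint is closed under colimits. When it holds, every map $FY\to FX$ is a generic map followed by a free map: factor the composite to $F1$ and apply the definition.

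\begin{lemma}\label{lem:unit}
The unit of $T$ is cartesian if and only if $F_{/1}\colon\cC\to\cA_{/F1}$ is fully faithful. In that case every $F_{/X}\colon\cC_{/X}\to\cA_{/FX}$ is fully faithful, and every map $FY\to FZ$ that is left orthogonal to all free maps is generic.
\end{lemma}
\begin{proof}
The map $\Map(Z,X)\to\Map_{/F1}(FZ,FX)$ is obtained by applying $\Map(Z,-)$ to $X\to1\times_{T1}TX$. This gives the first claim, and the second follows by slicing. For the third, compose with the equivalence $\Map_{/F1}(FZ,FX)\simeq\Map_{/F1}(FY,FX)$ given by orthogonality.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose $T_{/1}$ has a left adjoint. Then generic maps are active. Moreover, a map is inert if it is right orthogonal to all generic maps $FE\to FZ$ with $E\in\cE$.
\end{lemma}
\begin{proof}
For a generic map $a\colon FY\to FZ$ and any $p\colon B\to A$, consider the diagram
\[
\begin{tikzcd}
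\Map(Z,UB)\ar[r]\ar[d]&\Map(FY,FUB)\ar[r]\ar[d]&\Map(FY,B)\ar[d]\\
\Map(Z,UA)\ar[r]&\Map(FY,FUA)\ar[r]&\Map(FY,A).
\end{tikzcd}
\]
The left square is cartesian, by genericity applied to $UB$ and $UA$. Under the equivalence $\Map(Z,U-)\simeq\Map(FZ,-)$ the rows are composition with $a$. So the rectangle is cartesian exactly when $a$ is left orthogonal to $p$. If $p$ is inert, then the right square is cartesian, and hence so is the rectangle.

Conversely, fix $Y=E$ and suppose the rectangle is cartesian for every generic $a$. Each point of $\Map(FE,FUA)$ is in the image of the lower left map for some $a$. The right square thus induces equivalences on all vertical fibres, so it is cartesian. As $E$ is arbitrary, $p$ is inert.
\end{proof}

\begin{proposition}\label{prop:fact}
Suppose $T$ is polynomial.
\begin{enumerate}[(i)]
\item The functor $F$ preserves pullbacks and induces equivalences $\cC_{/X}\simeq\cA^\xint_{/FX}$.
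\item A map $FY\to FZ$ is active if and only if it is generic. Active and inert maps form a factorization system on the full subcategory of free algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
The functor $F$ preserves pullbacks because $T$ does. Free maps are inert, and $F_{/X}$ is fully faithful by Lemma~\ref{lem:unit}. Given an inert map $B\to FX$, put $Y=X\times_{UFX}UB$. Both squares in
\[
\begin{tikzcd}
FY\ar[r]\ar[d]&FUB\ar[r]\ar[d]&B\ar[d]\\ FX\ar[r]&FUFX\ar[r]&FX
\end{tikzcd}
\]
are cartesian, and the bottom composite is the identity. Hence $FY\simeq B$ over $FX$, which proves (i).

The first claim of (ii) follows from Lemmas \ref{lem:unit} and \ref{lem:key}. For the second, the two classes are orthogonal and closed under retracts, and each map of free algebras is a generic map followed by a free map.
\end{proof}

\begin{proposition}\label{prop:crit}
Suppose that $F_{/1}$ is fully faithful. Suppose also that each map $FE\to F1$ with $E\in\cE$ factors as a map $a\colon FE\to FZ$ that is left orthogonal to all free maps, followed by the free map $FZ\to F1$. Then $T$ is polynomial, and up to equivalence the maps $a$ are all the generic maps out of the algebras $FE$.
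\end{proposition}
\begin{proof}
By Lemma~\ref{lem:unit} the unit is cartesian and the maps $a$ are generic. So $T_{/1}$ has a left adjoint, and the last claim is the uniqueness of its unit. Lemma~\ref{lem:key} now shows that free maps are inert, so the multiplication is cartesian.
\end{proof}

\begin{proposition}\label{prop:mor}
Let $T$ and $T'$ be polynomial. Suppose given $f\colon\cE\to\cE'$, an adjunction $\Psi\colon\cA\rightleftarrows\cA':\Phi$, and an equivalence $U\Phi\simeq f^*U'$, or equivalently $\Psi F\simeq F'f_!$. The following are equivalent:
\begin{enumerate}[(1)]
\item The mate $\theta\colon Ff^*\to\Phi F'$ is cartesian.
\item $\Psi$ takes each generic map $FE\to FZ$ with $E\in\cE$ to an active map.
\item $\Psi$ preserves active maps.
\end{enumerate}
\end{proposition}
\begin{proof}
By adjunction and Lemma~\ref{lem:key}, both (2) and (3) say that $\Phi$ preserves inert maps. For a generic map $a\colon FE\to FZ$ and $X\in\cC'$, consider
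\[
\begin{tikzcd}
\Map(Z,f^*X)\ar[r]\ar[d]&\Map(FE,Ff^*X)\ar[r,"\theta"]\ar[d]&\Map(\Psi FE,F'X)\ar[d]\\
{*}\ar[r]&\Map(FE,F1)\ar[r,"\theta"]&\Map(\Psi FE,F'1).
\end{tikzcd}
\]
The left square is cartesian, and the top row takes $g\colon f_!Z\to X$ to $F'g\circ\Psi a$. So the rectangle is cartesian for all $X$ exactly when $\Psi a$ is generic, that is, active. As $a$ varies, the lower left maps reach every point of $\Map(FE,F1)$. Hence (2) holds exactly when all the right squares are cartesian, which is (1).
\end{proof}

\section{Monads from Extendable Patterns}\label{sec:patt}

In this section we apply Proposition~\ref{prop:crit} to the Segal presheaves on a pattern $\cG$. Let $\Act(O)$ be the $\infty$-groupoid of active maps out of $O$. Its inclusion into the comma $\infty$-category $O\downarrow j$ has a right adjoint, which takes a map to its active part. Thus for $X\in\cP(\cG^\xint)$ we have
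\begin{equation}\label{eq:lan}
(j_!X)(O)\simeq\colim_{(O\to O')\in\Act(O)}X(O').
\end{equation}
In other words, $j_!1\simeq\Act$, and the fibre of $(j_!X)(O)\to\Act(O)$ at $a\colon O\to O'$ is $X(O')$. The unit $X(O)\to(j_!X)(O)$ is the map from the fibre at $\id_O$. Restriction along an active map $b$ covers $a\mapsto ab$ and is the identity on fibres.

\begin{remark}
For an active map $O\to O'$ and $E\in\cG^\el_{/O}$, let $E\to O'_E\to O'$ be the factorization of the composite. Comparing the fibres of the Segal map of $j_!X$ shows that $\cG$ is extendable if and only if $\Act$ is Segal and $X(O')\simeq\lim_EX(O'_E)$ for all active $O\to O'$ and all Segal $X$. These are the two conditions of \cite[Definition 8.5]{CH}, so our notion of extendability is the same.
\end{remark}

\begin{proposition}\label{prop:patt}
Let $\cG$ be an extendable pattern.
\begin{enumerate}[(i)]
\item Restriction $\Seg(\cG)\to\cP(\cG^\el)$ is monadic, and its monad $T_\cG$ is polynomial.
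\item The functor $\Lambda$ takes values in free algebras and preserves active and inert maps. Each active map from $\Lambda O$ to a free algebra is equivalent under $\Lambda O$ to $\Lambda a$ for some $a\in\Act(O)$.
\item For elementary $E$, the space $\Map^\xint(FE,F1)$ of inert maps is contractible.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:monadic}(i), restriction is monadic with $F=j_!$. Let $|O|\in\cP(\cG^\el)$ be the restriction of the presheaf on $\cG^\xint$ represented by $O$. Both $\Lambda O$ and $F|O|$ corepresent evaluation at $O$. So $\Lambda O\simeq F|O|$, naturally for inert maps, and in particular $\Lambda E\simeq FE$.

The description of the unit after \eqref{eq:lan} shows that it is cartesian. The description of restriction along an active map $b$ shows that $\Lambda b$ is left orthogonal to each $FX\to F1$, and hence to every free map. A map $\Lambda O\to F1$ is a point $a\colon O\to O'$ of $\Act(O)$. Since $a=a^*(\id_{O'})$ and $\id_{O'}$ comes from the unit, this map factors as
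\[ \Lambda O\xrightarrow{\Lambda a}F|O'|\to F1, \]
with the second map free. Proposition~\ref{prop:crit} now gives (i). The maps $\Lambda b$ are generic by Lemma~\ref{lem:unit}, hence active, and the rest of (ii) follows from uniqueness of factorizations.

For (iii), the point $a\colon E\to O'$ of $\Act(E)\simeq\Map(FE,F1)$ is an inert map exactly when $\Lambda a$ is invertible. In that case $a^*\colon\Act(O')\to\Act(E)$ is an equivalence, because $\Act$ is Segal. So $ba\simeq\id_E$ for some active $b$. Then $a^*(ab)\simeq a^*(\id_{O'})$, so $ab$ is invertible too, and $a$ is an equivalence. The inert maps thus form the component of $\id_E$ in $\Act(E)$, which is contractible.
\end{proof}

\begin{remark}
Slimness is no real restriction. In an extendable pattern, the objects that receive an active map from an elementary object span a slim pattern $\cG^\circ$. On these objects $\Act(O)$ and $\cG^\el_{/O}$ are unchanged. By \eqref{eq:lan} and Lemma~\ref{lem:monadic}(ii), $\cG^\circ$ is extendable and has the same monad.
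\end{remark}

\section{Patterns from Monads and the Nerve Theorem}\label{sec:nerve}

In this section we fix a polynomial monad $T$ on $\cC=\cP(\cE)$. We describe its algebras by a pattern, which is saturated when $T$ is complete.

\begin{definition}
An algebra is \emph{elementary} if it is equivalent to $FE$ for some $E\in\cE$. Let $\cV=\cV(T)$ be the full subcategory of $\cA$ on the free algebras that receive an active map from an elementary algebra. Let $\hE\subseteq\cV$ consist of the elementary algebras and the inert maps between them. We call $T$ \emph{complete} if the functor $e\colon\cE\to\hE$ given by $F$ is an equivalence.
\end{definition}

Let $\cE^+\subseteq\cU\subseteq\cC$ be the full subcategories on the objects $X$ for which $FX$ is elementary, respectively lies in $\cV$. They and $\cV$ are small, since a generic map out of $FE$ is determined by a map $E\to T1$. Active maps compose, so the factorization system of Proposition~\ref{prop:fact} restricts to $\cV$. Thus $\cV$ is a slim pattern with $\cV^\el=\hE$. Its opposite is the pattern of \cite[Definition 11.7 and \S13]{CH}.

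\begin{lemma}\label{lem:el}\
\begin{enumerate}[(i)]
\item For $X\in\cC$, the functor $F$ identifies $\cE^+_{/X}$ with the $\infty$-category of inert maps from elementary algebras to $FX$.
\item The restricted Yoneda functor $\cC\to\cP(\cE^+)$ is an equivalence.
\item The functor $e_!$ induces an equivalence $\cC\simeq\cP(\hE)_{/e_!1}$, and $e_!1\simeq\Map^\xint(-,F1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a restriction of Proposition~\ref{prop:fact}(i). If $FX\simeq FE$, the same result gives $\cC_{/X}\simeq\cC_{/E}$, so mapping out of the terminal object of $\cC_{/X}$ preserves colimits. Writing $X$ as a colimit of representables, we see that $X$ is a retract of one of them. Adjoining retracts does not change presheaves \cite[5.1.4.9]{HTT}, which gives (ii).

By (i) with $X=1$, the functor $\cE^+\to\hE$ is the right fibration of the presheaf $P=\Map^\xint(-,F1)$. Left Kan extension along it is therefore the projection $\cP(\hE)_{/P}\to\cP(\hE)$. Together with (ii) this gives (iii).
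\end{proof}

Write $k\colon\cU\to\cV$ for the restriction of $F$. Let $\nu\colon\cC\to\cP(\cU)$ and $N\colon\cA\to\cP(\cV)$ be the restricted Yoneda functors, so that $k^*N\simeq\nu U$.

\begin{theorem}[Nerve Theorem]\label{thm:nerve}
The mate $k_!\nu\to NF$ is an equivalence, and $N$ induces an equivalence $\cA\simeq\Seg(\cV)$. In particular, $\cA$ is presentable.
\end{theorem}
\begin{proof}
At $X\in\cC$ and $W\in\cV$, the mate is the map
\[ \colim_{Y\in\cU_{/X}}\Map(W,FY)\to\Map(W,FX). \]
Factor a given map $W\to FX$ as an active map $W\to FY_0$ followed by a free map. Then $Y_0\in\cU$. By orthogonality and Proposition~\ref{prop:fact}(i), the fibre over the given map is
\[ \colim_{Y\in\cU_{/X}}\Map_{/FX}(W,FY)\simeq\colim_{Y\in\cU_{/X}}\Map_{/X}(Y_0,Y). \]
This is the colimit of a corepresentable functor, so it is contractible.

By Lemma~\ref{lem:el}(ii), $\nu$ is right Kan extension along $\cE^+\subseteq\cU$, and so is fully faithful. By Lemma~\ref{lem:el}(i), a presheaf $Z$ on $\cV$ is Segal exactly when $k^*Z$ lies in $\nu\cC$. Hence $N$ lands in $\Seg(\cV)$. Since $k^*k_!\nu\simeq\nu T$, Lemma~\ref{lem:monadic}(i) shows that $\Seg(\cV)$ is monadic over $\cC$ with left adjoint $k_!\nu$. Now apply Lemma~\ref{lem:monadic}(ii).
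\end{proof}

\begin{proposition}\label{prop:complete}
The following are equivalent:
\begin{enumerate}[(1)]
\item $T$ is complete.
\item $\Map^\xint(FE,F1)$ is contractible for all $E\in\cE$.
\item $F\colon\cC\to\cA^\xint$ is fully faithful.
\end{enumerate}
If they hold, then $\cV(T)$ is saturated.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:el}(iii) shows that (1) implies (2), and (3) implies (1) by restriction to $\cE$. Assume (2). For $Y\in\cC$ we have inclusions of unions of components
\[ \Map^\xint(FY,F1)\subseteq\lim_{E\in\cE_{/Y}}\Map^\xint(FE,F1)\subseteq\Map(FY,F1). \]
The first space is non-empty and the second is contractible, so the first is contractible. Therefore $\Map^\xint(FY,FX)\simeq\Map_{/F1}(FY,FX)\simeq\Map(Y,X)$, which is (3).

Given (3), the functor $k$ identifies $\cE^+\subseteq\cU$ with $\cV^\el\subseteq\cV^\xint$. The Segal presheaves on $\cV^\xint$ are then the $\nu X$, and $j_!\nu X\simeq NFX$ is Segal by Theorem~\ref{thm:nerve}. So $\cV$ is extendable. Its representable presheaves lie in the image of $N$, so they are Segal.
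\end{proof}

\section{Descent and Completion}\label{sec:compl}

We keep the notation of \S\ref{sec:nerve}. Our goal in this section is to replace $T$ by a complete monad with the same algebras. Put $\hC=\cP(\hE)$, and let $\hF\colon\hC\to\cA$ be the colimit-preserving extension of the inclusion of $\hE$. Let $\hU$ be its right adjoint. Then $F\simeq\hF e_!$ and $U\simeq e^*\hU$.

\begin{theorem}\label{thm:compl}
The functor $\hU$ is monadic, and its monad $\hT$ is polynomial and complete. The monads $T$ and $\hT$ define the same inert maps, and hence the same active maps, in $\cA$.
\end{theorem}

The proof uses the following descent property.

\begin{proposition}\label{prop:descent}
Let $A=\colim_\alpha A_\alpha$ be a small colimit in $\cA$. Then base change is an equivalence $\cA^\xint_{/A}\simeq\lim_\alpha\cA^\xint_{/A_\alpha}$, and every inert $B\to A$ is the colimit of its base changes $B\times_AA_\alpha$.
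\end{proposition}
\begin{proof}
By Theorem~\ref{thm:nerve} and Lemma~\ref{lem:el}(i), we may regard $\cA$ as the localization $L$ of $\cX=\cP(\cV)$ at the maps
\[ s_X\colon\colim_{Y\in\cE^+_{/X}}FY\to FX\qquad(X\in\cU), \]
with the colimit formed in $\cX$. For $Z\in\cX$, let $\cR(Z)\subseteq\cX_{/Z}$ consist of the maps that are right orthogonal to all $s_X$ and to all active maps in $\cV$. Such maps are stable under base change. For $Z\in\cA$ we have $\cR(Z)=\cA^\xint_{/Z}$, by Lemma~\ref{lem:key}.

All the test maps have representable targets, and a map from a representable to a colimit factors through one of its terms. So a map to $\colim Z_\alpha$ lies in $\cR$ if and only if its base changes to the $Z_\alpha$ do. By (F2), $\cR$ therefore takes colimits in $\cX$ to limits.

Call a map $g\colon Z\to Z'$ in $\cX$ \emph{effective} if
\begin{enumerate}[(a)]
\item $g^*\colon\cR(Z')\to\cR(Z)$ is an equivalence, and
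\item $L$ inverts $g^*B\to B$ for every $B\in\cR(Z')$.
\end{enumerate}
Equivalences are effective. Effective maps are closed under colimits of arrows, by the previous paragraph for (a) and by universality of colimits for (b). They also satisfy two-out-of-three. Indeed, if two of $g$, $h$ and $hg$ are effective, then all three satisfy (a). Every object over the middle term is then some $h^*B$, and (b) follows from two-out-of-three for $g^*h^*B\to h^*B\to B$.

Each $s_X$ is effective. By Proposition~\ref{prop:fact}(i), condition (a) is the descent equivalence $\cC_{/X}\simeq\lim_Y\cC_{/Y}$. In (b) we have $B\simeq FX'$ for some $X'\to X$, and so
\[ L(s_X^*B)\simeq F\bigl(\colim_YX'\times_XY\bigr)\simeq FX'. \]
By (F3), every map inverted by $L$ is effective. The proposition follows by applying this to the map to $A$ from the colimit of the $A_\alpha$ in $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
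The functor $e^*$ is conservative and preserves colimits, and a $\hU$-split simplicial object is $U$-split. So $\hU$ is monadic by (F1). In the rest of the proof, ``inert'' and ``active'' refer to $T$ unless we say otherwise.

By Lemma~\ref{lem:el}(iii), $e_!$ induces equivalences $\cC_{/E}\simeq\hC_{/eE}$. By Proposition~\ref{prop:fact}(i), it follows for each $W\in\hE$ that $\hF$ preserves pullbacks over $W$ and induces an equivalence $\hC_{/W}\simeq\cA^\xint_{/W}$. The terminal object of $\hC$ is the colimit of all $W\in\hE$. So (F2) and Proposition~\ref{prop:descent} give equivalences
\[ \hC\simeq\lim_W\hC_{/W}\simeq\lim_W\cA^\xint_{/W}\simeq\cA^\xint_{/\hF1}. \]
The composite takes $X$ to $\colim_W\hF(X\times W)\simeq\hF X$, so it is $\hF_{/1}$. In particular $\hF_{/1}$ is fully faithful, and all $\hF$-free maps are inert by cancellation.

By Lemma~\ref{lem:key} and (F4), each map $W\to\hF1$ with $W\in\hE$ is an active map followed by an inert map. We have just seen that the latter has the form $\hF Z\to\hF1$. Proposition~\ref{prop:crit} thus shows that $\hT$ is polynomial and that the $\hT$-generic maps out of objects of $\hE$ are active. By Lemma~\ref{lem:key}, inert maps are therefore $\hT$-inert.

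Conversely, a $T$-generic map is a map of $\hF$-free algebras that is left orthogonal to all $\hF$-free maps. It is $\hT$-generic by Lemma~\ref{lem:unit}, so $\hT$-inert maps are inert by Lemma~\ref{lem:key}. The two monads have the same inert maps and the same elementary algebras. Hence $\cV(\hT)^\el=\hE$, which says that $\hT$ is complete.
\end{proof}

\section{Saturated Patterns and Complete Monads}\label{sec:main}

In this section we prove the main theorems. It is convenient to first describe $\PolyMnd$ through left adjoints. Let $\cD$ be the $\infty$-category of functors $\cE\to\cA$ with $\cE$ small and $\cA$ presentable. Its morphisms are the commutative squares $(f,\Psi)$ in which $\Psi$ preserves colimits.

The algebras of a polynomial monad are presentable by Theorem~\ref{thm:nerve}. A functor $\Phi$ with $U\Phi\simeq f^*U'$ preserves limits and sufficiently filtered colimits, since $U$ and $U'$ preserve and detect these. So it has a left adjoint $\Psi$. By (F5) and Proposition~\ref{prop:mor}, $\PolyMnd$ is therefore the subcategory of $\cD$ whose objects are the functors $F|_\cE$ of polynomial monads, and whose morphisms are those for which $\Psi$ preserves active maps.

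Subcategory inclusions are monomorphisms. Hence subcategories of the values of a functor form a subfunctor as soon as all morphisms preserve them, and a transformation factors through this subfunctor as soon as its components do. This supplies the coherence in the constructions below.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inclusion $\Seg(\cG)\subseteq\cP(\cG)$ is natural for restriction along Segal morphisms. By (F5), $\Lambda\colon\cG\to\Seg(\cG)$ is then natural, and we obtain a functor to $\cD$ given by
\[ \fM\cG=\bigl(\cG^\el\xrightarrow{\Lambda}\Seg(\cG)\bigr). \]
For extendable $\cG$ this is the polynomial monad $T_\cG$ of Proposition~\ref{prop:patt}(i). For a Segal morphism $f$ we have $\Psi\Lambda\simeq\Lambda f$. So by Proposition~\ref{prop:patt}(ii), condition (2) of Proposition~\ref{prop:mor} holds. Thus $\fM$ takes values in $\PolyMnd$, which proves (i).

For a morphism $(f,\Psi)$ in $\PolyMnd$, the functor $\Psi$ preserves active maps, free maps and elementary algebras. By Proposition~\ref{prop:fact}(i) it also preserves inert maps between free algebras. So $\cV(T)$, its active and inert subcategories, and $\hE$ are subfunctors of $T\mapsto\cA$. By Theorem~\ref{thm:compl},
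\[ T\mapsto\hT=(\hE\subseteq\cA) \]
is an endofunctor of $\PolyMnd$, and $(e,\id_\cA)$ is a natural transformation $T\to\hT$. Define
\[ \fP T=\cV(\hT); \]
in the variance of the introduction, $\cW(T)=\cV(\hT)^\op$. This pattern is saturated by Proposition~\ref{prop:complete}, and its elementary subcategory is $\hE$.

The inclusion $\fP T\subseteq\cA$ is natural. Hence so are its colimit-preserving extension $\cP(\fP T)\to\cA$ and the right adjoint $N$ of that extension. By Theorem~\ref{thm:nerve} for $\hT$, the functor $N$ is an equivalence onto $\Seg(\fP T)$. It follows that $\fP$ takes morphisms to Segal morphisms and that $\cA\simeq\Seg(\fP T)$ naturally, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We begin with (ii). The monad of an extendable pattern is complete by Propositions \ref{prop:patt}(iii) and \ref{prop:complete}. The natural equivalence $\Seg(\fP T)\simeq\cA$ carries $\Lambda$ to the inclusion of $\fP T$, so it gives a natural equivalence $\fM\fP T\simeq\hT$. Let $\tau_T$ be the composite $T\to\hT\simeq\fM\fP T$. It is invertible exactly when $e$ is, that is, when $T$ is complete. Both natural maps from $\hT$ to its own completion are the identity on $\hE$ and on $\cA$. So (F6) applies.

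For (i), we have already seen that every $\fP T$ is saturated. Let $\cG$ be slim and extendable. Since $T_\cG$ is complete, $\fP\fM\cG=\cV(T_\cG)$. By slimness and Proposition~\ref{prop:patt}(ii), this is the full subcategory of $\Seg(\cG)$ on the objects $\Lambda O$. Hence $\Lambda$ gives a natural, essentially surjective functor
\[ \sigma_\cG\colon\cG\to\fP\fM\cG, \]
which preserves active maps, inert maps and elementary objects. For Segal $Z$ we have $\sigma_\cG^*NZ\simeq\Map(\Lambda-,Z)\simeq Z$. So on Segal presheaves $\sigma_\cG^*$ is inverse to the equivalence $N$, and in particular $\sigma_\cG$ is a Segal morphism. On elementary objects $\sigma_\cG$ is the equivalence $e$. Therefore $\fM\sigma_\cG$ is an equivalence.

If $\cG$ is saturated, then $\Lambda$ is the Yoneda embedding, so $\sigma_\cG$ is an equivalence of $\infty$-categories. It reflects elementary objects, since it is essentially surjective on them. It reflects active and inert maps, since each class is the orthogonal of the other. So it is an equivalence of patterns. Conversely, if $\sigma_\cG$ is an equivalence then $\cG\simeq\fP\fM\cG$ is saturated. It follows that $\sigma\fP\fM$ and $\fP\fM\sigma$ are both invertible, and (F6) applies.

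Finally, $\fM$ takes values in complete monads and $\fP$ in saturated patterns. On these subcategories $\tau$ and $\sigma$ are natural equivalences, which proves (iii).
\end{proof}

\section{A Pattern That Is Not Extendable}\label{sec:counter}

We end by showing that $\cV(\hT)$ cannot be replaced by $\cV(T)$ in the definition of $\fP$. By Theorem~\ref{thm:compl}, $\cV(T)$ is a full subpattern of $\cV(\hT)$ with the same elementary objects. If $\cV(T)$ is extendable, then its monad is $\hT$ by Theorem~\ref{thm:nerve}, and Proposition~\ref{prop:patt}(ii) shows that the two patterns coincide. This is not always the case.

\begin{example}\label{ex:counter}
Let $M$ be the multiplicative monoid $\{0,1,-1\}$, and let $G=\{1,-1\}$. Let $\cA$ be the $\infty$-category of triples consisting of an $M$-space $A$, a space $C$, and a map of spaces $A^{S^1}\to C$. By (F1) the forgetful functor to $\cS\times\cS$ is monadic, with monad
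\[ T(A,C)=\bigl(M\times A,\ C\amalg(M\times A^{S^1})\bigr). \]
This functor is accessible and preserves weakly contractible limits. The unit and multiplication map each summand $A$, $C$ or $A^{S^1}$ identically onto a summand, so they are cartesian. Thus $T$ is polynomial.

Put $E=(*,\emptyset)$ and $X=(S^1,\emptyset)$. Each summand $A^{S^1}$ of $T$ gives a generic map $F(\emptyset,*)\to FX$, so $FX$ lies in $\cV(T)$. For $Y=E$ or $Y=X$ we have $\Map(Y,T1)\simeq M$. The generic map belonging to $m\in M$ is the endomorphism of $FY$ adjoint to $y\mapsto(m,y)$, and it is invertible for $m\in G$. Hence, in the pattern $\cV(T)$, the space $\Act(FX)$ has at most two components. Since $\Map(FE,FE)\simeq M$, we also have
\[ \Act(FE)\simeq M_{hG}\simeq{*}\amalg BG. \]

The representables of $\cS\times\cS$ have no proper retracts, so $\cE^+=\cE$. By Lemma~\ref{lem:el}(i), $\cV(T)^\el_{/FX}\simeq S^1$, and its projection to $\cV(T)^\el$ is constant at $FE$. The Segal map of $\Act$ at $FX$ is therefore
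\[ \Act(FX)\to\Map(S^1,{*}\amalg BG). \]
The target has three components, so $\Act\simeq j_!1$ is not Segal. Hence $\cV(T)$ is not extendable. The missing component corresponds to the free algebra on the connected double cover of $S^1$, viewed as a $G$-space. This algebra belongs to $\cV(\hT)$ but not to $\cV(T)$.
\end{example}

\begin{remark}
The proof of \cite[Corollary 13.9]{CH} relies on \cite[Corollary 13.8]{CH}, which asserts that restriction along $\cU\to\cV(T)^\xint$ is fully faithful. This holds for complete $T$, by Proposition~\ref{prop:complete}. It already fails for the monad $G\times(-)$ on $\cS$, where the functor in question is $*\to BG$.
\end{remark}

\end{document}
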